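# On the Depth Plateau of Quantum-Classical Machine Learning Models: A Sharp Capacity Law

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how ansatz depth and feature mapping control the capacity of the quantum layer in a hybrid neural network, measured by the rank of its Jacobian. The layer is the $n$-qubit `TwoLocal` circuit with $d$ repetitions and a Pauli readout. If the encoded states span $q$ traceless directions, the capacity is at most $\min\{2nd,q,4^n/2\}$. Once this number is large compared with $n^{10}$, we prove that it is attained up to a factor $2+o(1)$ for every feature map. The factor is $1+o(1)$ whenever $q/4^n$ tends to 0 or 1. The same method gives the sharp overparametrization threshold of the ansatz. It also shows that $(\frac14+o(1))4^n$ nearest-neighbour CNOT gates implement an open set of unitaries, which is optimal and improves the previous coefficient $41/96$.

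## 1. Introduction

Parametrized quantum circuits are used in chemistry, optimization and machine learning. In a hybrid quantum neural network, a classical network produces features, a feature map encodes them in a quantum state, and a trainable ansatz processes that state.

Illésová, Rybotycki, Gawron and Beseda [1] varied the last two components in a three-qubit classifier. Extra ansatz repetitions helped until a plateau was reached. Feature maps built from $Z$ rotations failed to learn, which they attributed to limited expressivity. Their experiments leave open how much a repetition adds in general, where the growth must stop, and how this depends on the encoding.

Existing theory mainly supplies ceilings. The encoding limits the available functions [2, 3], and the dynamical Lie algebra limits the rank of the quantum Fisher information matrix (QFIM) [4]. That the rank follows the parameter count up to its ceiling has been observed numerically [4, 5]. The dimension of a circuit family provably grows linearly with depth [6, 7], and grows strictly under adaptively chosen gates [8]. The order of the depth needed for synthesis on a line is also known [9]. These results do not give the sharp slope or threshold of a fixed hardware-efficient ansatz.

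The closest work on sharp constants concerns unitary synthesis. Wierichs, Kottmann and Killoran [10] checked numerically, for $n\le5$, that brick wall circuits with about $4^n/4$ entangling gates have full Jacobian rank. For general $n$, the best CNOT counts we know are those of Kang and Oh [11]. They are asymptotically $\frac{85}{192}4^n$ for all unitaries and $\frac{41}{96}4^n$ on a set of positive measure.

In this work we prove that parameter counting is asymptotically correct for the ansatz of [1]. One theorem covers classifiers, states and unitaries. As a by-product, the positive-measure CNOT coefficient drops to its optimal value $1/4$.

Section 2 defines the model and develops the tools. Section 3 treats first the ansatz depth and then the feature mapping. Section 4 states conclusions and limitations. One combinatorial proof is given in Appendix A.

## 2. Methodology

Throughout, $n\ge2$ and $N=2^n$. Unitaries are taken up to phase, and all implied constants are absolute. We write $\mathcal H$ for the real space of traceless Hermitian matrices with the trace inner product. A Pauli string proportional to $X^\xi Z^\zeta$ has *label* $(\xi,\zeta)\in\mathbb F_2^{2n}$ and *$X$-part* $\xi$. Pauli strings are called distinct if their labels differ.

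### 2.1. QNN

We use the circuit drawn in Figure 2 of [1]. One layer applies $R_y$ and then $R_z$ to each qubit, followed by the ladder
$$E=\mathrm{CX}_{n-1,n}\cdots\mathrm{CX}_{1,2}.$$
It has $p=2n$ angles. The product of $d$ layers is $U_d(\theta)$. For a feature map $x\mapsto\rho(x)$ on any input set and a non-identity Pauli string $O$, the output is
$$f_\theta(x)=\operatorname{Tr}\big[O\,U_d(\theta)\rho(x)U_d(\theta)^\dagger\big].$$
Here $x$ is the feature vector supplied by the classical network.

We also use an *extended ansatz*. For each $2\le j\le n-1$, it adds two rotations on qubit $j$: an $R_x$ at the start of the layer, and an $R_y$ between $\mathrm{CX}_{j-1,j}$ and $\mathrm{CX}_{j,j+1}$. It has the same CNOT gates and $p=4(n-1)$ angles per layer.

### 2.2. Capacity metrics

The *capacity* is
$$\kappa_d=\max_\theta\ \dim\operatorname{span}\{\partial_j f_\theta\}_j,$$
where the derivatives are regarded as functions of $x$. By the submersion theorem and Sard's theorem, it is the largest number of inputs whose outputs can be prescribed freely within some open set. A real-analytic map attains its maximal rank almost everywhere, so $\kappa_d$ is also the rank at a random initialization.

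The feature map enters through
$$\mathcal S=\operatorname{span}_x\{\rho(x)-I/N\}\subseteq\mathcal H,\qquad q=\dim\mathcal S.$$

Suppose that angle $j$ rotates about the Pauli operator $P_j$, and let $B_j$ be the part of the circuit before it. Then
$$\partial_jU_d=-\tfrac i2U_d\,g_j,\qquad g_j=B_j^\dagger P_jB_j.\tag{1}$$
We call $g_j$ the *generator* of that angle.

### 2.3. Circuit constructions

A unitary is *short* if it is a product of $O(n^3)$ nearest-neighbour two-qubit gates. Clifford unitaries, the Fourier transform on $\mathbb Z_N$, and a phase shift of the single state $|0\rangle=|0^n\rangle$ all have exact ancilla-free circuits of $O(n^2)$ two-qubit gates [12, 13]. After inserting swaps, they are short.

The first lemma compiles such circuits into the ansatz. See [14] for related universality results.

**Lemma 1.** *There is $d_0=O(n^4)$ such that, for every $d\ge d_0$, every short unitary equals $U_d(\theta)$ for some $\theta$.*

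*Proof.* On bit strings, $E^{-1}$ acts as $1+T$, where $T$ is the nilpotent shift. Hence $E^L=I$ for $L=2^{\lceil\log_2n\rceil}<2n$.

Take a block of $L$ layers with one nonzero angle. If that angle is in the first layer, the block is a single $R_y$ or $R_z$. If it is the $R_z$ angle of qubit $j\ge2$ in the last layer, the block is a rotation about $EZ_jE^\dagger=Z_{j-1}Z_j$. Every nearest-neighbour gate is a product of $O(1)$ such rotations.

To implement $U$, start with $a=d\bmod L$ layers of zero angles. Then implement the short unitary $UE^{-a}$ by blocks, and pad with identity blocks. ∎

Evaluating the Jacobian at Clifford circuits is an idea of Haferkamp et al. [6]. We need an exponentially long Clifford circuit in which no angle is wasted. Set
$$K=\max\{1,\lfloor2^{n/6-3}\rfloor\}.$$

**Lemma 2.** *For either ansatz and every $k\le K$, there is a setting of $\lceil k/p\rceil$ layers in which every gate is Clifford and the first $k$ generators are distinct non-identity Pauli strings.*

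The proof is in Appendix A. The next two lemmas move these generators into general position using only a short circuit.

**Lemma 3.** *Let $\mathcal B$ be a complex space of $N\times N$ matrices that is closed under adjoints. Some product vector $\chi$ satisfies $\dim\mathcal B\chi\ge\sqrt{\dim\mathcal B}$.*

*Proof.* Let $w$ be the maximum of $\dim\mathcal B\chi$ over product vectors. Say that product vectors $\phi_1,\dots,\phi_w$ *test* $\chi$ if the map $b\mapsto(\langle\phi_i|b|\chi\rangle)_i$ has rank $w$ on $\mathcal B$. In that case every $b$ in its kernel satisfies $b\chi=0$.

Product vectors span $\mathbb C^N$, so some tuple tests some $\chi$. By analyticity, almost every tuple tests almost every product vector. We can therefore choose tuples $(\phi_i)$ and $(\psi_j)$ such that the first tests each $\psi_j$ and the second tests almost every $\chi$.

Suppose that $b\in\mathcal B$ has $\langle\phi_i|b|\psi_j\rangle=0$ for all $i,j$. Then $b\psi_j=0$, so $\langle\psi_j|b^\dagger|\chi\rangle=0$ for all $j$ and $\chi$. Thus $b^\dagger\chi=0$ for almost every product vector, and $b=0$. This proves $\dim\mathcal B\le w^2$. ∎

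**Lemma 4.** *Let $Q_1,\dots,Q_k$ be distinct non-identity Pauli strings, with $k\le K$. Let $\mathcal M\subseteq\mathcal H$ be a subspace of codimension at least $k^2$. There is a short $V$ such that the matrices $VQ_jV^\dagger$ are linearly independent modulo $\mathcal M$.*

*Proof.* **Columns.** A uniformly random Clifford maps a fixed non-identity Pauli string to one with zero $X$-part with probability $1/(N+1)$. Apply this to the $k(k+1)/2<N+1$ strings $Q_j$ and $Q_iQ_j$ with $i<j$. After a Clifford conjugation, which we absorb into $V$, we may assume that the $X$-parts $\xi_j$ are distinct and nonzero. Each $Q_j|0\rangle$ equals $|\xi_j\rangle$ up to phase.

**Rows.** Apply Lemma 3 to the complex span of $\mathcal M^\perp$ and $I$, whose dimension exceeds $k^2$. We obtain a product unitary $W$ such that the rows $\langle0|W^\dagger bW$ span at least $k+1$ dimensions as $b$ ranges over this span.

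Put $\Pi=|0\rangle\langle0|$. Multiplying by $I-\Pi$ loses one dimension and annihilates the row of $b=I$. So there are $a_1,\dots,a_k\in\mathcal M^\perp$ for which the rows
$$v_i=\langle0|W^\dagger a_iW(I-\Pi)$$
form a $k\times N$ matrix $v$ of rank $k$.

**Pairing rows with columns.** This step uses the Vandermonde argument of Gabizon and Raz [15]. Identify bit strings with $0,\dots,N-1$. Let $\Omega$ be the Fourier matrix, let $\Gamma(t)=\operatorname{diag}(t^y)_{0\le y<N}$, and put
$$G=\Gamma(s)\,\Omega\,\Gamma(t)\,\Omega.$$
For $|s|=|t|=1$, both diagonal factors are products of single-qubit phase gates, so $G$ is short.

Let $J_0=\{0,\dots,k-1\}$ and $\Xi=\{\xi_1,\dots,\xi_k\}$. Every $k\times k$ minor of $\Omega$ with row or column set $J_0$ is a nonzero Vandermonde determinant. By the Cauchy–Binet formula,
$$\det(v\Gamma(s)\Omega)_{J_0}=\sum_{|J|=k}s^{\sum J}\det v_J\,\det\Omega_{J,J_0},$$
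where a single subscript selects columns. Among the column bases of $v$, the greedy basis is the unique one with smallest index sum. The polynomial is therefore nonzero, and we fix $s$ on the unit circle outside its zeros. Similarly,
$$\det(vG)_\Xi=\sum_{|J|=k}t^{\sum J}\det(v\Gamma(s)\Omega)_J\,\det\Omega_{J,\Xi}.$$
Its lowest term comes from $J_0$ alone and is nonzero. Fix $t$ on the unit circle so that both this determinant and $\langle0|G|0\rangle=N^{-1}\sum_yt^y$ are nonzero.

**The conjugation.** Let $\Phi=I-\Pi+e^{i\alpha}\Pi$ and $V=W\Phi G\Phi$, which is short. Each entry
$$\operatorname{Tr}(a_iVQ_jV^\dagger)=\operatorname{Tr}\big[(\Phi^\dagger W^\dagger a_iW\Phi)\,G\,(\Phi Q_j\Phi^\dagger)\,G^\dagger\big]$$
is a Laurent polynomial in $e^{i\alpha}$ with exponents at least $-2$. Its coefficient of $e^{-2i\alpha}$ is
$$\operatorname{Tr}\big[\Pi W^\dagger a_iW(I-\Pi)\,G\,(I-\Pi)Q_j\Pi\,G^\dagger\big]=v_iGQ_j|0\rangle\,\langle0|G^\dagger|0\rangle .$$
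These coefficients form an invertible matrix. Hence $\det[\operatorname{Tr}(a_iVQ_jV^\dagger)]_{i,j}$ has a nonzero coefficient of $e^{-2ik\alpha}$, and is nonzero for some real $\alpha$. Since every $a_i$ is orthogonal to $\mathcal M$, the lemma follows. ∎

## 3. Results

We first prove a general depth law and then apply it to feature maps. The error term is
$$\varepsilon(r)=n^5\big(\sqrt r+2^{-n/6}r\big).$$
It is $o(r)$ when $n\to\infty$ and $r/n^{10}\to\infty$.

### 3.1. Effect of Ansatz Depth on Rank

**Theorem 1.** *There is an absolute constant $c$ such that the following holds for either ansatz. Let $F$ be any smooth map on $PU(N)$, and suppose that it has rank $R$ at a short unitary $U_0$. If $r$ is an integer with $1\le r\le R$ and*
$$pd\ge r+c\,\varepsilon(r),$$
*then there is $\theta$ with $U_d(\theta)=U_0$ at which $F\circ U_d$ has rank at least $r$.*

*Consequently, for every $d$, the maximal rank of $F\circ U_d$ is at least $m-O(\varepsilon(m))$, where $m=\min\{pd,R\}$.*

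*Proof.* Define the linear map $\Lambda(g)=\frac{d}{d\tau}F(U_0e^{-i\tau g})|_{\tau=0}$ on $\mathcal H$. It has rank $R$. By (1), it suffices to build a circuit equal to $U_0$ with $r$ generators that are independent modulo $\ker\Lambda$.

We concatenate blocks that each multiply to the identity, and mark some generators in each block. Identity blocks appear as an initialization method in [16]. Adding translates of a subspace in general position is a standard technique for secant varieties [17].

Suppose that $r-u$ independent generators have been marked, with $u\ge1$. Let $\mathcal M$ be their span plus $\ker\Lambda$. Its codimension is at least $u$. Put
$$k=\min\{K,\lfloor\sqrt u\rfloor\}.$$
Lemma 2 gives a Clifford segment $B$ with generators $Q_1,\dots,Q_k$. Lemma 4 gives a short $V$ for these strings and $\mathcal M$.

Append $V^\dagger$, then the segment $B$, then $VB^\dagger$, compiling the first and last parts by Lemma 1. The new block is the identity and has $k/p+O(n^4)$ layers. The earlier blocks also multiply to the identity, so the $k$ generators become $VQ_jV^\dagger$. They are independent modulo $\mathcal M$. Mark them and replace $u$ by $u-k$.

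There are at most $r/K$ steps with $k=K$. Every other step lowers $\sqrt u$ by at least $k/(2\sqrt u)\ge1/4$, so there are at most $4\sqrt r$ of those. We therefore reach $u=0$ after
$$r/p+O\big(n^4(\sqrt r+r/K)\big)$$
layers. For large enough $c$, at least $d_0$ layers remain, and Lemma 1 makes their product $U_0$. These layers do not alter the marked generators.

For the last assertion take $r=\lfloor m-c\,\varepsilon(m)\rfloor$. If this is not positive, there is nothing to prove. ∎

**Corollary 1 (sharp thresholds).** *There is $\delta_n=O(n^62^{-n/6})$ such that the following hold for `TwoLocal` at almost every $\theta$.*

1. *The QFIM of $U_d(\theta)|0\rangle$ has its maximal rank $2^{n+1}-2$ whenever $2nd\ge(1+\delta_n)2^{n+1}$.*
2. *The map $\theta\mapsto U_d(\theta)$ has its maximal rank $4^n-1$ whenever $2nd\ge(1+\delta_n)4^n$.*
3. *This map has rank exactly $2nd$ whenever $2nd\le(1-\delta_n)4^n$.*

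*Proof.* The QFIM rank equals the rank of the map into projective space. Parts 1 and 2 are thus Theorem 1 with $U_0=I$, applied to $F(U)=U\Pi U^\dagger$ and $F(U)=U$.

For part 3, let $u_d$ be the maximal rank and let $\mathcal L_j$ be the span of the generators of layer $j$. At generic $\theta$, the increment $u_d-u_{d-1}$ is the dimension of $\mathcal L_d$ modulo $\mathcal L_1+\dots+\mathcal L_{d-1}$. Omitting $\mathcal L_1$ cannot decrease this dimension, and turns it into $u_{d-1}-u_{d-2}$. So the increments are nonincreasing.

Let $d_*$ be the first depth with $u_{d_*}=4^n-1$. By Theorem 1, the excess $e=2nd_*-(4^n-1)$ is $O(\varepsilon(4^n))$. If the increment at some $d\le d_*$ is below $2n$, every layer from $d$ to $d_*$ loses at least one dimension. This forces $d_*-d+1\le e$. Hence $u_d=2nd$ for all $d\le d_*-e$, and $2n(d_*-e)\ge4^n-O(n\,\varepsilon(4^n))$. ∎

The rank cannot exceed $2nd$, so both thresholds are optimal up to an exponentially small relative error.

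**Corollary 2 (optimal CNOT coefficient on an open set).** *A single circuit layout with*
$$\big(\tfrac14+O(n^52^{-n/6})\big)4^n$$
*nearest-neighbour CNOT gates and no ancillas implements exactly every unitary in a neighbourhood of the identity. The brick wall circuit of [10] has full Jacobian rank almost everywhere with the same asymptotic gate count.*

*Proof.* Apply Theorem 1 to the extended ansatz with $F(U)=U$, $U_0=I$ and $r=4^n-1$. The circuit contains $(n-1)d=pd/4$ CNOT gates, and the submersion theorem gives the neighbourhood.

Now schedule $\mathrm{CX}_{j,j+1}$ of layer $l$ at time $j+2l$. Adding $O(n^2)$ fixed gates at the beginning and end completes this to a brick wall, whose image still has interior. Write each CNOT as a CZ between Hadamard gates, use Euler angles, and commute $Z$ rotations through the CZ gates. This gives the parametrization of [10]. Sard's theorem yields a point of full rank, and analyticity yields full rank almost everywhere. ∎

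Circuits with $\nu$ CNOT gates sweep out a set of dimension at most $3n+4\nu$ [18]. No coefficient below $1/4$ is therefore possible on any set of positive measure.

### 3.2. Impact of Feature Mapping on Capacity

**Theorem 2 (capacity law).** *Consider `TwoLocal` with any feature map and any non-identity Pauli readout. Put*
$$\mu=\min\{2nd,\ q,\ 4^n/2\},\qquad q_*=q\cdot\max\{\tfrac12,\ 1-2^{-n}-3q/4^n\}.$$
*Then*
$$\min\{2nd,q_*\}-O(\varepsilon(\mu))\ \le\ \kappa_d\ \le\ \mu .$$
*In particular, if $n\to\infty$ and $\mu/n^{10}\to\infty$, then $\kappa_d\ge(\frac12-o(1))\mu$. If in addition $q/4^n\to0$, or $q/4^n\to1$, or $2nd\le q/2$, then $\kappa_d=(1-o(1))\mu$.*

*Proof.* Let $F(U)$ be the linear functional $a\mapsto\operatorname{Tr}(U^\dagger OUa)$ on $\mathcal S$. Then $\kappa_d$ is the maximal rank of $F\circ U_d$. Write $J=U^\dagger OU$ and let $\mathcal C_J$ be its commutant in $\mathcal H$. Since $\operatorname{Tr}([g,J]a)=\operatorname{Tr}(g[J,a])$,
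$$\operatorname{rank}dF_U=\dim[J,\mathcal S]=q-\dim(\mathcal S\cap\mathcal C_J).\tag{2}$$
The matrix $J$ has two eigenspaces of dimension $N/2$, so $\mathcal C_J$ has codimension $N^2/2$. This proves the upper bound.

By Theorem 1, it remains to find a short $U$ at which (2) is at least $q_*$. Let $M$ be the matrix of the orthogonal projection onto $\mathcal S$ in the normalized Pauli basis. It satisfies $\sum_PM_{PP}=\sum_{P,Q}M_{PQ}^2=q$.

*First choice.* Let $J$ be a uniformly random non-identity Pauli string, obtained from $O$ by a Clifford. Then $\dim(\mathcal S\cap\mathcal C_J)\le\sum_{P:[P,J]=0}M_{PP}$. The right side has mean at most $q/2$, so some choice gives rank at least $q/2$.

*Second choice.* Let $J=CH^{\otimes n}C^\dagger$, where $H$ is the Hadamard gate and $C$ is a uniformly random Clifford. This is a conjugate of $O$ by a short unitary, because $H$ and $Z$ are conjugate.

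Conjugation by $J$ is a signed permutation $A$ of the Pauli basis, say $JPJ=\eta_P\,\sigma(P)$. Here $\sigma$ is a linear involution of the labels that fixes $N-1$ nonzero labels. The fixed space of $A$ is $\mathcal C_J$, so
$$\dim(\mathcal S\cap\mathcal C_J)\le\|MAM\|_{\rm HS}^2=\sum_{P,Q}\eta_P\eta_QM_{PQ}M_{\sigma P,\sigma Q}.$$

Multiplying $C$ on the left by a random Pauli string preserves its distribution and leaves $\sigma$ unchanged. It averages $\eta_P\eta_Q$ to zero unless $\sigma$ fixes the label $P+Q$. We split the surviving terms into two groups.

- Consider the terms with $P\ne Q$, together with those having $P=Q=\sigma P$. This set of pairs is $\sigma$-invariant. By $|ab|\le(a^2+b^2)/2$, its contribution is at most the sum of $M_{PQ}^2$ over the set. Each pair belongs to the set with probability $1/(N+1)$, so the mean is at most $q/(N+1)$.
- Consider the terms with $P=Q\ne\sigma P$. By Witt's theorem, the stabilizer of $P$ in the symplectic group has two orbits on the other nonzero labels, of sizes $N^2/2-2$ and $N^2/2$. So $\sigma P$ takes each such value with probability at most $2/(N^2-4)\le3/N^2$. The mean is at most $3q^2/N^2$.

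Some $C$ therefore gives rank at least $q(1-1/N-3q/N^2)$. ∎

A restriction on $q$ in the sharp statement is necessary. Encode all pure states of a subspace of dimension $3N/4$, so that $q=9N^2/16$. This subspace meets each eigenspace of $J$ in dimension at least $N/4$. By (2), the rank never exceeds $7N^2/16$, which is below $\min\{q,N^2/2\}$.

We now turn to the $Z$ feature maps tested in [1]. In the Qiskit convention, $l$ repetitions prepare $\bigotimes_j(R_z(2x_j)H)^l|0\rangle$, with $x\in\mathbb R^n$.

**Corollary 3.**

1. *The maps `z_reps_1` and `z_reps_2` have the values of $q$ in Table 1. They have the stated capacities as $n\to\infty$ with $d/n^9\to\infty$.*
2. *In the same regime, the classifier $\operatorname{sign}f_\theta$ with `z_reps_1` has VC dimension at least $(1-o(1))\min\{2nd,\,2\cdot3^{n-1}\}$.*
3. *For every $n$ and $d$, no feature map has larger capacity than `z_reps_2`.*

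**Table 1.** Capacity and plateau depth, up to factors $1+o(1)$.

| Feature map | $q$ | Capacity $\kappa_d$ | Plateau depth |
|---|---|---|---|
| `z_reps_1` | $3^n-1$ | $\min\{2nd,3^n\}$ | $3^n/(2n)$ |
| `z_reps_2` | $4^n-1$ | $\min\{2nd,4^n/2\}$ | $4^n/(4n)$ |

*Proof.* With $\alpha=2x_j$, the Bloch vectors after one and two repetitions are
$$(\cos\alpha,\ \sin\alpha,\ 0),\qquad(\sin^2\alpha,\ -\sin\alpha\cos\alpha,\ \cos\alpha).$$
In each case the nonzero coordinates and the constant 1 are linearly independent functions. The single-qubit states thus span $\{I,X,Y\}$ and $\{I,X,Y,Z\}$ respectively. Taking tensor products gives $q$, and Theorem 2 gives part 1.

For part 2, take a Clifford $U_0$ with $U_0^\dagger OU_0=Z_1$. At $U_0$ the output vanishes identically, and (2) equals $2\cdot3^{n-1}$. Theorem 1 gives a point with $f_\theta\equiv0$ and rank at least the claimed value $r$. Choose $r$ inputs whose gradients are independent there. Their outputs cover a neighbourhood of $0\in\mathbb R^r$, so all sign patterns occur.

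For part 3, `z_reps_2` has $\mathcal S=\mathcal H$. Restricting the functional $F(U)$ to a smaller space cannot raise the rank. ∎

Part 3 includes the three-qubit setting of [1]. The failure of `z_reps_2` reported there is therefore not a lack of capacity, in this sense, relative to the successful multi-axis map.

## 4. Conclusions

For the `TwoLocal` ansatz, each repetition contributes asymptotically all of its $2n$ angles until a ceiling is reached. For the $Z$ feature maps above, and for every encoding with $n^{10}\ll q\ll4^n$, we have located this plateau with the correct leading constant. The same argument gives sharp overparametrization thresholds and the optimal CNOT coefficient on sets of positive measure.

The results have three limitations. First, the error terms are useful only for large $n$, so they do not locate the accuracy plateau observed on three qubits. Second, rank does not measure gradient size, margins or generalization. Third, Corollary 2 covers an open set of unitaries. It does not prove the conjecture of [10] that the optimal brick wall reaches every unitary.

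Natural next steps are to remove the error term in Theorem 1 and to pass from full rank to surjectivity.

## Appendix A. Distinct Pauli Generators

We prove Lemma 2. The case $k=1$ is immediate, so assume $n\ge24$ and put $h=\lfloor n/3\rfloor$. Signs of Pauli strings are ignored.

**The random circuit.** In every layer, qubit 1 receives $R_y(\pi/2)$, and each qubit $m\ge2$ receives $R_z(b_m\pi/2)$. All other angles are zero. For $2\le m\le2h$, the bits $b_m$ are uniform and independent across qubits and layers. For $m>2h$ they alternate in $m$, with $b_n=1$.

Pulled back to the input of their own layer, the generators are
$$Y_j\ (1\le j\le n),\qquad Z_j\ (2\le j\le n),\qquad X_1.$$
For $2\le j\le n-1$, the extended ansatz adds $X_j$ and a mid-ladder generator $D_j$ with $X$-part $e_1+e_j$. Generators in the same layer are therefore distinct.

Fix one of them. Let $(\xi^t,\zeta^t)$ be its label after pulling it back through $t$ further layers. Let $b^t$ be the bits of the $t$-th of these layers, and $b^0$ those of its own layer. We have $E^\dagger X_mE=X_mX_{m+1}$, with $X_{n+1}=I$, and $E^\dagger Z_mE=Z_1\cdots Z_m$. Hence, for $m\ge2$,
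$$\begin{aligned}\xi_1^{t+1}&=\sum_l\zeta_l^t,&\qquad\xi_m^{t+1}&=\xi_m^t+\xi_{m-1}^t,\\ \zeta_1^{t+1}&=\xi_1^t,&\zeta_m^{t+1}&=\sum_{l\ge m}\zeta_l^t+b_m^{t+1}\xi_m^{t+1}.\end{aligned}\tag{3}$$

Our generator coincides with one from $t+1$ layers earlier exactly when $(\xi^t,\zeta^t)$ is the label of that earlier generator pushed to the end of its layer. Such a pushed generator has one of the forms
$$Z_{m-1}Z_m,\quad X_m\cdots X_n,\quad Z_{m-1}Y_mX_{m+1}\cdots X_n,\quad Y_mX_{m+1}\cdots X_n,\tag{4}$$
where $Z_0=I$, and $m<n$ in the last form. Say that $\xi$ has a *descent* if $\xi_m=1$ and $\xi_{m+1}=0$ for some $m<n$. No string in (4) has a descent in its $X$-part.

**Claim.** For every choice of the random bits:

- (a) if $0\le t\le h-2$, then $(\xi^t,\zeta^t)$ is not of the form (4);
- (b) if $3\le t\le h-2$, then $\xi_m^t=1$ for some $2\le m\le2h$.

We check three cases using (3), always with $t\le h-2$.

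*Case 1: $X_j$, $Y_j$ or $D_j$ with $j\le h$.* The last 1 of $\xi^t$ is at position $j+t\le2h<n$. This gives both statements.

*Case 2: $X_j$ with $h<j\le2h$.* The last 1 is at position $j+t<n$, which gives a descent. Also $\xi_m^s=0$ whenever $s<m<j$. Coordinate $j-1$ thus stays zero and coordinate $j$ stays one, which gives (b).

*Case 3: all other generators.* The first $h$ coordinates of $\xi^{t_0}$ equal $e_1$ at some time $t_0\le2$:

- for $D_j$ with $j>h$, take $t_0=0$;
- for any $Z_j$, and for $Y_j$ with $j>h$, take $t_0=1$;
- for $X_j$ with $j>2h$, take $t_0=2$, because $\zeta^1=b_je_j+b_{j+1}e_{j+1}$ has odd weight.

For $t\ge t_0$, the last 1 among the first $h$ coordinates is at position $1+t-t_0\le h-1$. This gives a descent, and gives (b) when $t\ge3$.

For $t<t_0$ there is a descent except in three situations. They are $Z_j$ with $j\ge2$ at $t=0$, $Y_n$ at $t=0$, and $X_{n-1}$ at $t=1$, which has then become $X_{n-1}Y_n$. None of these strings appears in (4). The claim is proved.

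**Distant layers.** By (a), generators at most $h-1$ layers apart never coincide. For $t\ge1$, equation (3) shows that $\xi^t$ depends only on $b^0,\dots,b^{t-1}$, and that
$$\xi_1^{t+1}=\sum_{m\ge2}b_m^t\xi_m^t+(\text{a function of }b^0,\dots,b^{t-1}).$$
By (b), the $h-4$ bits $\xi_1^4,\dots,\xi_1^{h-1}$ are independent and uniform.

Induction in (3) also shows that, for $m\le t$, the coordinate $\xi_m^t$ equals $\xi_1^{t-m+1}$ plus a function of the fixed vector $\xi^0$ and of the bits $\xi_1^s$ with $s<t-m+1$. So $\xi^{h-1}$ determines all of those $h-4$ uniform bits. It therefore takes any given value with probability at most $2^{4-h}$.

Now take a generator at least $h$ layers earlier, and push it forward to the point where $\xi^{h-1}$ is defined. Its label depends only on $b^h,b^{h+1},\dots$, so it is independent of $\xi^{h-1}$. The two generators coincide with probability at most $2^{4-h}$. Finally,
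$$\binom k2\,2^{4-h}<2^{n/3-h-3}<1,$$
so some choice of the bits makes all $k$ generators distinct. ∎
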